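\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{leftmargin=*,topsep=3pt,itemsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{informaltheorem}{Informal Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bits}{\{0,1\}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\MG}{\operatorname{MG}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bw}{\operatorname{bw}}
\newcommand{\Span}{\operatorname{span}}

\title{Why Matchgate Base Collapse Fails:\\
A Path Construction and Tight Exact Width}
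\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A holographic algorithm encodes each value of a finite domain on a block of
Boolean matchgate wires.  Liu and Meng recently proved that the size of this
block cannot be bounded in terms of the domain: there are five-label
integer-valued qutrit languages of arity $k+2$ all of whose exact
presentations have width $\Omega(2^{k/2}/k)$.  We give a short proof of their
theorem, with the same inequality and all of its rank, support, coupling, and
flag assertions.  We choose a different right label, whose entries are sums
over paths from one link port to the other.  One count of perfect matchings
then replaces both their interpolation theorem and their control gadget, and
the flag property reduces to inspecting paths and cycles.  No variety or
spinor theory is used.  The same path lemma also shows that the minimum width
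is $\Theta(2^{k/2}/k)$, closing the gap that they left open.
\end{abstract}

\section{Introduction}

Holographic algorithms evaluate planar counting problems by rewriting them as
networks of matchgates~\cite{Valiant2008}.  The rewriting is governed by a
\emph{base}, which replaces every edge by $t$ Boolean wires and must serve all
labels of the problem at once.  The number $t$ is the \emph{width}.  Collapse
theorems give conditions under which the width can be reduced to a function of
the domain size.

\subsection{The collapse question and a shorter answer}

Liu and Meng~\cite{LiuMeng2026} showed that collapse fails in general, even on
a three-element (qutrit) domain, and even if the smaller presentation may use a
new domain and new tensors.  We reprove their main theorem in full and
determine the order of the width.

\begin{informaltheorem}[Unbounded exact width, with its order of growth]
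For each $k\ge2$, some integer-valued qutrit language with five labels and
maximum arity $k+2$ has minimum exact common width $\Theta(2^{k/2}/k)$.  Its
nonunary labels have rank two at every port, both of its sides are
support-essential, and it has a flag presentation.
\end{informaltheorem}

The left labels are three pins and a disequality, as in~\cite{LiuMeng2026}.
The right label has two \emph{link ports} followed by $k$ \emph{hard ports}.
For a table $f$ on $\bits^k$, we define it by
\begin{equation}
  B_f(0,0,2z)=1,\qquad B_f(1,1,2z)=f(z)\qquad(z\in\bits^k),
  \label{eq:B}
\end{equation}
where $2z=(2z_1,\ldots,2z_k)$ and all other entries on $\{0,1,2\}^{k+2}$ are
zero.

\subsection{Proof architecture and technical ideas}

The proof has three parts.
\begin{enumerate}
  \item \emph{The link ports are a source and a sink.}
  Let the hard ports open and close the nodes of an acyclic graph.  After each
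  node is split in two, a Pfaffian sums over the open source--sink paths when
  both links are on, and equals $1$ when both are off.  One path per monomial
  of $f$ realizes~\eqref{eq:B}.

  \item \emph{More entries than parameters.}
  Star instances read $f$ from any equivalent presentation.  At small width
  the $2^k$ entries are polynomials in fewer than $2^k$ parameters, so they
  satisfy a relation.  We take an integer table that violates all of these
  finitely many relations.

  \item \emph{A pinned right label is a weighted edge.}
  Once its hard ports are fixed, $B_f$ is a diagonal matrix on the links.
  This gives the coupling and flag assertions by inspection.
\end{enumerate}

The main saving comes from~\eqref{eq:B}.  In~\cite{LiuMeng2026} the table is
first interpolated by a multiplicative M\"obius decomposition, with one cycle
Pfaffian per subset.  Control wires and a four-mode gadget are then added to
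couple it to the links.  Here the table is itself the coupling, so those
steps disappear, along with the conditions on minors of $f$.  We also need no
dimension or elimination theory for the lower bound, and no canonical form or
block decoding for the flag.  The only matchgate result we import is the
standard Theorem~\ref{thm:CG}.

\subsection{Relation to previous work}

Collapse was proved for the Boolean domain by Cai and Lu~\cite{CaiLu2009}, and
for larger domains under full-rank or related hypotheses by Cai and
Fu~\cite{CaiFu2014}, Chen~\cite{Chen2016}, and Xia~\cite{Xia2016}.

The closest work is~\cite{LiuMeng2026}.  We assume none of its results, but we
keep several of its ideas: the left labels, the link and hard ports, the
layout of a block as a marker wire followed by pairs, the two-center gadget,
and the parameter count for labelled stars.  In particular,
Sections~\ref{sec:table} and~\ref{sec:lower} are an elementary version of
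their lower-bound argument.  Their support trichotomy is a separate theorem,
and we do not reprove that classification.

Our other tools come from algebraic complexity.  Turning paths into terms of
a determinant goes back to Valiant~\cite{Valiant1979}; our path lemma is a
Pfaffian form of that device.  Choosing hard coefficients outside the image
of a polynomial map is classical; see~\cite{Raz2010,HY2011}.  Cutting
monomials in half to save a square root is the idea of Lovett's upper bound
on multiplications~\cite{Lovett2011}.  Width plays a role similar to the
number of occurrences of a variable in a read-$k$
determinant~\cite{AJ2015,HJ2025}.

\subsection{Organization}

Sections~\ref{sec:definitions} and~\ref{sec:results} give the definitions and
statements, and Section~\ref{sec:technical} recalls the matchgate facts.
Sections~\ref{sec:table}--\ref{sec:flag} prove the main theorem.
Section~\ref{sec:upper}, which that proof does not use, gives the matching
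upper bound.

\section{Statement-Level Preliminaries}
\label{sec:definitions}

The notions in this section are those of~\cite{LiuMeng2026}.

\subsection{Signatures, instances, and gadgets}

A \emph{signature} on a finite domain $D$ is a function $F\colon D^a\to\C$,
and its arguments are its \emph{ports}.  Fixing all ports but one gives a
vector in $\C^D$.  The span of these vectors is the \emph{support} of that
port, and its dimension is the \emph{rank} of the port.  A family is
\emph{support-essential} if its supports together span $\C^D$.  The
\emph{Schmidt rank} across a bipartition of the ports is the rank of $F$ read
as a matrix.  We write $e_a$ for coordinate vectors on either side.  The
\emph{pin} $\delta_a$ is $e_a$ used as a unary label.

A \emph{language} $\cF\mid\cG$ is a pair of finite labelled families of
signatures.  An \emph{instance} is a plane bipartite graph with labels from
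$\cF$ on the left and from $\cG$ on the right.  Ports are assigned to the
edges at each vertex in cyclic order from a marked edge.  The \emph{value} is
the sum, over all assignments of states in $D$ to the edges, of the product
of the vertex entries.  A \emph{gadget} is drawn in a disc and may also have
dangling edges ending on the boundary.  Summing over its internal edges gives
its \emph{boundary tensor}.

\subsection{Presentations and minimum width}

A \emph{matchgate} is an edge-weighted plane graph with $s$ external vertices
in order on its outer face.  Its signature at $x\in\bits^s$ is the total
weight of the perfect matchings after the external vertices with $x_i=1$ are
deleted.  These signatures, with complex weights, form the set $\MG_s$; in
particular $\MG_0=\C$.

A \emph{presentation} $(\cF,\cH,M)$ of width $t\ge0$ has a base
$M\in\C^{D\times\bits^t}$ such that $FM^{\otimes a}\in\MG_{at}$ for each
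$F\in\cF$ of arity $a$.  Each $H\in\cH$ has a declared number $b$ of
consecutive $t$-wire blocks and lies in $\MG_{bt}$.  The language presented
has left labels $\cF$ and right labels $M^{\otimes b}H$.  The presentation is
\emph{rational} if all its entries and edge weights can be taken rational.

Two languages, possibly on different domains, are \emph{exactly equivalent}
if there are arity-preserving bijections of their left labels and of their
right labels that preserve the value of every instance.  The \emph{minimum
exact common width} $\bw(\cF\mid\cG)$ is the least width of a presentation of
a language exactly equivalent to $\cF\mid\cG$.

\subsection{Flags}

Consider a qutrit presentation with $M$ of rank three.  An \emph{all-left
tensor} is a nonzero boundary tensor of positive arity of a connected gadget
whose dangling edges all meet left vertices.  The supports of all-left
tensors are called \emph{realized}.  For a realized plane $P$, let $P^+$ and
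$P^-$ consist of the $u\in P$ for which $uM$ is supported on words of even
and of odd weight, respectively.

We call the presentation a \emph{flag presentation} if both sides are
support-essential, all ports of all labels have rank at most two, and the
following hold.
\begin{enumerate}[label=\textup{(F\arabic*)}]
  \item Exactly one plane $P$ is realized.  Some ray $L\not\subset P$ is
  realized, and every realized ray is $P^+$, $P^-$, or $L$.
  \item There is one basis $p_0\in P^+$, $p_1\in P^-$ of $P$ such that every
  all-left tensor is a product of vectors from $P^+,P^-,L$ at its rank-one
  ports and a matchgate signature, written in that basis, at its other ports.
\end{enumerate}
This is alternative~(III) of~\cite[Theorem~3.3]{LiuMeng2026}, including both
its hypotheses and its normal form.

\section{Main Results}
\label{sec:results}

Let $X_{01}$ be the binary signature on $\{0,1,2\}$ that is $1$ at $(0,1)$ and
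$(1,0)$ and zero elsewhere.  From now on
$\cF=\{\delta_0,\delta_1,\delta_2,X_{01}\}$.

\begin{theorem}[{Liu and Meng~\cite[Theorem~3.1]{LiuMeng2026}}]
\label{thm:main}
For every $k\ge2$ there is an integer-valued qutrit signature $B_k$ of arity
$k+2$ with the following properties, where $\mu_k=\bw(\cF\mid\{B_k\})$.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item The language $\cF\mid\{B_k\}$ has a rational presentation of width
  $2^k+3$ whose base has rank three.
  \item The pins have rank one, and all ports of $X_{01}$ and $B_k$ have rank
  two.
  \item The two link ports of $B_k$ have support $\Span(e_0,e_1)$, and its $k$
  hard ports have support $\Span(e_0,e_2)$.  Both $\cF$ and $\{B_k\}$ are
  support-essential.
  \item Some connected planar gadget with two copies of $B_k$ has Schmidt rank
  exactly two between the hard ports of one copy and those of the other.
  \item We have
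  $2^k\le2\bigl(1+\binom{\mu_k}{2}\bigr)+1+\binom{k\mu_k}{2}$, and hence
  \[
    \mu_k\ge\left\lceil\sqrt{\frac{2^k-3}{1+k^2/2}}\right\rceil
    =\Omega\!\left(\frac{2^{k/2}}{k}\right).
  \]
  \item The presentation in \textup{(i)} is a flag presentation.
\end{enumerate}
\end{theorem}

In particular, no function of the domain size bounds the width, even for
rational presentations of integer-valued languages without a full-rank port.

\begin{theorem}[Matching upper bound]
\label{thm:upper}
Put $h=\lceil k/2\rceil$.  The signatures $B_k$ constructed below satisfy
$\mu_k\le2\lceil(2^h-1)/h\rceil+1$.  Thus $\mu_k=\Theta(2^{k/2}/k)$.
\end{theorem}

\section{Technical Preliminaries}
\label{sec:technical}

Let $A$ be a skew-symmetric matrix on an ordered index set.  Its Pfaffian
$\Pf(A)$ is the sum, over perfect matchings of the indices, of the product of
the entries $A[i,j]$ over matched pairs $i<j$, with a factor $-1$ for every
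two pairs that cross.  It is $1$ for the empty matrix and $0$ in odd order,
and an even permutation of the indices leaves it unchanged.  Write
$\Gamma_A(x)=\Pf(A[\supp x])$ for the principal Pfaffian on the positions
where the word $x$ is $1$.  We identify words with their supports.

\begin{theorem}[{See Cai and Gorenstein~\cite[Sections~2--5]{CG2014}}]
\label{thm:CG}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
  \item If $G\in\MG_s$ and $\alpha\oplus\beta=\{i_1<\cdots<i_\ell\}$, then
  $\sum_{j=1}^{\ell}(-1)^jG(\alpha\oplus\{i_j\})\,G(\beta\oplus\{i_j\})=0$.
  \item If $A$ is rational and skew-symmetric, then $\Gamma_A$ is the
  signature of a matchgate with rational weights.
\end{enumerate}
\end{theorem}

Part~(a) has the following well-known consequence.

\begin{lemma}[Pfaffian form]
\label{lem:form}
Every $G\in\MG_s$ can be written as $G(x)=c\,\Gamma_A(x\oplus p)$, with a
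\emph{pivot} $p\in\bits^s$ and $1+\binom s2$ complex parameters $c$ and
$A[i,j]$, $i<j$.
\end{lemma}

\begin{proof}
If $G=0$, take $c=0$.  Otherwise choose $p$ with $c=G(p)\ne0$.  The function
$G'(x)=G(x\oplus p)/c$ still satisfies the identities in~(a), and
$G'(\varnothing)=1$.  Put $A[i,j]=G'(\{i,j\})$ for $i<j$.  For nonempty
$S=\{i_1<\cdots<i_\ell\}$, the identity with $\alpha=\{i_1\}$ and
$\beta=S\setminus\{i_1\}$ reads
\[
  G'(S)=\sum_{j=2}^{\ell}(-1)^jA[i_1,i_j]\,G'(S\setminus\{i_1,i_j\}).
\]
This is the first-row expansion of a Pfaffian, so $G'=\Gamma_A$ by induction
on $|S|$.
\end{proof}

We also use two facts that follow directly from the definition.
\begin{enumerate}[label=\textup{(M\arabic*)}]
  \item If $g\in\MG_r$ and $Q\in\MG_{r+s}$, then
  $y\mapsto\sum_xg(x)Q(x,y)$ lies in $\MG_s$.  Indeed, join a mirror image of
  the gate for $g$ to the first $r$ external vertices of the gate for $Q$ by
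  unit edges, and sort the matchings by the joining edges they use.
  \item A product of Boolean pins and diagonal or antidiagonal binary
  signatures, on disjoint ports, is a matchgate signature if its pairs of
  ports do not cross.  Indeed, a pendant edge gives $e_0$, an isolated vertex
  gives $e_1$, and weighted paths with three or two edges give the binary
  factors.
\end{enumerate}

\section{An Integer Obstruction Table}
\label{sec:table}

Fix $k\ge2$ and put $d(r)=2\bigl(1+\binom r2\bigr)+1+\binom{kr}{2}$.  A
\emph{star representation of width $r$} of a table $f$ on $\bits^k$ consists of
$g_0,g_1\in\MG_r$ and $Q\in\MG_{kr}$ such that
\begin{equation}
  f(z)=\sum_{x_1,\ldots,x_k\in\bits^r}
       Q(x_1,\ldots,x_k)\prod_{j=1}^kg_{z_j}(x_j)
  \qquad(z\in\bits^k).
  \label{eq:star}
\end{equation}

\begin{proposition}[A table without narrow stars]
\label{prop:table}
There is an injective table $f\colon\bits^k\to\Z_{>0}$ that has no star
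representation of any width $r\ge0$ with $d(r)<2^k$.
\end{proposition}

\begin{proof}
Fix such an $r$, and fix pivots for $g_0$, $g_1$, and $Q$.  By
Lemma~\ref{lem:form}, the $2^k$ right-hand sides of~\eqref{eq:star} become
fixed polynomials in $d(r)$ parameters.  There are more polynomials than
variables, so they are algebraically dependent over $\C$.  Hence some nonzero
polynomial in variables $(Y_z)_{z\in\bits^k}$ vanishes at every table
represented with this width and these pivots.

There are finitely many choices of $r$ and of the pivots.  Multiply the
resulting polynomials together with all differences $Y_z-Y_{z'}$, $z\ne z'$.
The product is a nonzero polynomial, so it is nonzero at some point $f$ with
positive integer coordinates.
\end{proof}

For the rest of the paper, $B_k$ is the signature $B_f$ of~\eqref{eq:B} for
this table.

\section{The Domain-Three Presentation from Paths}
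\label{sec:paths}

A \emph{program} is a finite simple acyclic digraph with rational arc weights
$w(u,v)$, a source $\sigma$ with no incoming arc, and a sink $\tau$ with no
outgoing arc.  Every other node is a \emph{switch} and has an index in
$\{1,\ldots,k\}$.  On input $z\in\bits^k$, a switch of index $j$ is
\emph{open} if $z_j=1$.  The program \emph{computes} the sum, over all
$\sigma$--$\tau$ paths whose switches are open, of the product of the arc
weights.

\begin{lemma}[Path lemma]
\label{lem:path}
Let $n\ge1$.  If $f$ is computed by a program with at most $n$ switches of
each index, then $\cF\mid\{B_f\}$ has a rational presentation of width $2n+1$.
The rows of its base are the coordinate vectors of the words
\[
  c_0=0\,0^{2n},\qquad c_1=1\,0^{2n},\qquad c_2=0\,1^{2n}.
\]
\end{lemma}

\begin{proof}
View a block as one \emph{marker} wire followed by $n$ pairs of wires.  The
base $M$ sends the pins to products of Boolean pins.  It sends $X_{01}$ to a
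disequality on the two markers, with all other wires pinned to $0$.  These are
rational matchgates by~(M2).

For the right label, add isolated switches until each index occurs exactly
$n$ times.  Take two link blocks followed by $k$ hard blocks.  Call the two
link markers $\sigma^+$ and $\tau^-$, in this order.  Give each switch $v$ of
index $j$ its own pair $(v^-,v^+)$ in the $j$th hard block.  Define a
skew-symmetric matrix $A$ on all the wires by
\begin{equation}
  A[v^-,v^+]=1\quad\text{for each switch }v,
  \qquad
  A[u^+,v^-]=w(u,v)\quad\text{for each arc }u\to v,
  \label{eq:A}
\end{equation}
with zeros wherever skew-symmetry does not prescribe a value.  By
Theorem~\ref{thm:CG}(b), $H=\Gamma_A$ is a rational matchgate signature.  We
claim that $M^{\otimes(k+2)}H=B_f$.

An entry of $M^{\otimes(k+2)}H$ is the Pfaffian of $A$ on the wires selected
by the ones of the corresponding words $c_a$.  State $2$ at a link, or state
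$1$ at a hard port, selects a zero row and gives $0$.  Apart from these cases,
unequal link states select an odd number of wires and also give $0$.

The remaining entries are $(a,a,2z)$ with $a\in\bits$.  Let $v_1,\ldots,v_m$
be the open switches in a topological order, and list the selected wires as
\[
  \sigma^+,\ v_1^-,v_1^+,\ \ldots,\ v_m^-,v_m^+,\ \tau^-,
\]
omitting the two ends if $a=0$.  This reordering only moves wires past whole
pairs, so it is even.  In this order, the selected entries of~\eqref{eq:A} lie
above the diagonal.

Consider a perfect matching that uses only these entries.  At each open switch
it either matches $v^-$ to $v^+$, or uses one incoming and one outgoing arc.
If $a=1$, it also uses one arc at $\sigma$ and one at $\tau$.  Since the
program is acyclic, it uses no arc when $a=0$, and its arcs form one open
$\sigma$--$\tau$ path when $a=1$.  Each such path comes from exactly one
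matching.  These matchings have no crossings, because the arcs of a path span
disjoint intervals of the list and all other matched wires are adjacent.  The
Pfaffian is therefore $1$ for $a=0$ and $f(z)$ for $a=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)--(iv)}]
(i) Write $f$ as a multilinear polynomial with integer coefficients,
\begin{equation}
  f(z)=\sum_{S\subseteq\{1,\ldots,k\}}\gamma_S\prod_{j\in S}z_j.
  \label{eq:multilinear}
\end{equation}
For each $S$, take a separate $\sigma$--$\tau$ path with one switch for each
$j\in S$.  Give its first arc weight $\gamma_S$ and its other arcs weight $1$.
This program computes $f$ with $2^{k-1}$ switches of each index.
Lemma~\ref{lem:path} with $n=2^{k-1}+1$ gives width $2^k+3$, and the three
rows of the base are distinct coordinate vectors.

(ii) and (iii).  The claims about $\cF$ are immediate.  At a link port of
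$B_f$, state $2$ gives zero, and the support contains $e_0$ and $f(z)e_1\ne0$.
At the $j$th hard port, state $1$ gives zero, and the support contains
\[
  e_0+e_2\qquad\text{and}\qquad f(z)e_0+f(z')e_2,
\]
where $z_j=0$ and $z'$ differs from $z$ only at $j$.  These two vectors are
independent because $f$ is injective.  The link and hard supports are thus as
stated, and together they span $\C^3$.

(iv) With its hard ports fixed to $2z$, the label $B_f$ is the matrix
$\Delta_z=\operatorname{diag}(1,f(z),0)$ on its links.  Join the links of two
copies through two copies of $X_{01}$ to form a four-cycle.  The link ports
are consecutive, so all hard edges can point outward.  The boundary tensor
vanishes if some hard state is $1$, and at $(2z,2y)$ it equals
\[
  \operatorname{tr}(\Delta_zX_{01}\Delta_yX_{01})=f(z)+f(y).
\]
This matrix has rank at most two.  Its principal minor on two distinct inputs
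$z,y$ is $-(f(z)-f(y))^2\ne0$, so the rank is exactly two.
\end{proof}

\section{The Lower Bound against Arbitrary Equivalent Presentations}
\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(v)}]
Take a presentation of width $r=\mu_k$ of an exactly equivalent language, on
any domain and with any base $N$.  Let $P_a$ be the counterpart of $\delta_a$,
so that $g_a=P_aN\in\MG_r$.  The counterpart of $B_f$ is $N^{\otimes(k+2)}Q$
for some $Q\in\MG_{(k+2)r}$.

The star with center $B_f$ and leaves
$\delta_1,\delta_1,\delta_{2z_1},\ldots,\delta_{2z_k}$ has value $f(z)$.
Evaluating the same star in the equivalent language gives
\[
  f(z)=\sum_{x_1,\ldots,x_k}
  \Bigl(\sum_{y,y'}g_1(y)\,g_1(y')\,Q(y,y',x_1,\ldots,x_k)\Bigr)
  \prod_{j=1}^kg_{2z_j}(x_j).
\]
By two applications of~(M1), the inner sum is a signature in $\MG_{kr}$.
Together with $g_0$ and $g_2$, it is a star representation of $f$ of width
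$r$.  Proposition~\ref{prop:table} now gives
\[
  2^k\le d(r)\le3+r^2\bigl(1+k^2/2\bigr),
\]
which proves both inequalities.
\end{proof}

\section{The Flag: Paths and Cycles}
\label{sec:flag}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(vi)}]
By (i)--(iii), only (F1) and (F2) remain.  Consider a gadget with all-left
tensor $T$.  Every edge at a hard port is internal, and its left end is a pin
or $X_{01}$.  A pin allows one state.  The label $X_{01}$ allows states $0$
and $1$, of which a hard port accepts only $0$.  So every hard edge has a
forced state, which lies in $\{0,2\}$ because $T\ne0$.  Cut these edges and pin
both halves to the forced state.  Absorbing its pins turns each copy of $B_f$
into some $\Delta_z$.

All vertices now have degree at most two, so the gadget consists of disjoint
paths and cycles.  Each vertex of degree two carries a matrix that vanishes on
state $2$ and is invertible and diagonal or antidiagonal on states $0,1$.
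Products of such matrices have the same form.  A component therefore
contributes a scalar, a multiple of some $e_a$, or one such matrix, according
as it has zero, one, or two dangling edges.

It follows that every support of $T$ is a coordinate ray or
$P=\Span(e_0,e_1)$.  The one-vertex gadgets $X_{01}$ and $\delta_2$ realize $P$
and $L=\C e_2$.  Since $c_0$ has even weight and $c_1$ has odd weight,
$P^+=\C e_0$ and $P^-=\C e_1$.  This proves~(F1).  Disjoint paths in a disc
join noncrossing pairs of dangling edges, so by~(M2) the binary factors
together form a matchgate signature in the basis $(e_0,e_1)$.  This
proves~(F2) and completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{A Matching Upper Bound}
\label{sec:upper}

The path lemma counts switches and ignores arcs.  We can therefore lower the
width by storing the coefficients of $f$ on the arcs of a dense program.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
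Put $n=\lceil(2^h-1)/h\rceil$, $U=\{1,\ldots,h\}$, and $V=\{h+1,\ldots,k\}$.
We first choose $\ell(S)\in S$ for each nonempty subset $S$ of $U$ or of $V$,
so that no index is chosen more than $n$ times.  A family of nonempty sets
whose union has $m\le h$ elements has at most $2^m-1\le mn$ members, because
$(2^m-1)/m$ increases with $m$.  Hall's marriage theorem, applied to each half
with $n$ copies of every index, gives such a choice.

Take nodes $u_S$ for $S\subseteq U$ and $v_T$ for $T\subseteq V$, with
$u_\varnothing=\sigma$ and $v_\varnothing=\tau$.  For nonempty $S$ and $T$,
give $u_S$ the index $\ell(S)$, give $v_T$ the index $\ell(T)$, and add the
unit arcs
\[
  u_{S\setminus\{\ell(S)\}}\to u_S,
  \qquad
  v_T\to v_{T\setminus\{\ell(T)\}}.
\]
For all $S\subseteq U$ and $T\subseteq V$, add an arc $u_S\to v_T$ with the
weight $\gamma_{S\cup T}$ from~\eqref{eq:multilinear}.  The digraph is
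acyclic.  Each $\sigma$--$\tau$ path contains exactly one arc $u_S\to v_T$ and
is determined by it, and the indices along that path are the elements of
$S\cup T$.  So the program computes $f$, and Lemma~\ref{lem:path} gives
$\mu_k\le2n+1$.
\end{proof}

\begin{remark}[The original languages]
The same order of growth holds for the languages
of~\cite{LiuMeng2026}, where the gap is posed in Section~11.4.  Their right
label has entries $f(z)B_g(a,b,2z)$, with $f$ their own table and $g(z)=1+z_j$
for one fixed $j$.  Use $n+1$ pairs per block and the direct sum of two
matrices~\eqref{eq:A}.  The first is for a one-switch program computing $g$,
attached to the link markers.  The second is for the program above computing
$f$; its source and sink are two extra wires, placed first and pinned to $1$
by~(M1).  The vanishing entries are checked as before.  For the others, the
two summands are separated by moving pairs, so their Pfaffians multiply.  This
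gives width $2n+3$, matching their lower bound.
\end{remark}

\section{Discussion and Future Directions}

For these languages, the width is of the order of the square root of the
number of table entries, divided by the arity.  The upper and lower bounds
differ by a factor of at most $4+o(1)$, and we do not know the right constant.

Two questions from~\cite{LiuMeng2026} are not answered here.  The table of
Proposition~\ref{prop:table} is still chosen by an existence argument.  By
Lemma~\ref{lem:path}, any explicit replacement would also need exponentially
large branching programs.  Our languages also have growing arity, so they do
not decide whether the width is bounded when both the domain size and the
arity are fixed.

\begin{thebibliography}{99}

\bibitem{AJ2015}
N.~R. Aravind and P.~S. Joglekar.
On the expressive power of read-once determinants.
arXiv:1508.06511, 2015.

\bibitem{CaiFu2014}
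J.-Y. Cai and Z.~Fu.
A collapse theorem for holographic algorithms with matchgates on domain size
at most 4.
\emph{Information and Computation}, 239:149--169, 2014.

\bibitem{CG2014}
J.-Y. Cai and A.~Gorenstein.
Matchgates revisited.
\emph{Theory of Computing}, 10:167--197, 2014.  arXiv:1303.6729.

\bibitem{CaiLu2009}
J.-Y. Cai and P.~Lu.
Holographic algorithms: The power of dimensionality resolved.
\emph{Theoretical Computer Science}, 410:1618--1628, 2009.

\bibitem{Chen2016}
S.~Chen.
Basis collapse for holographic algorithms over all domain sizes.
In \emph{STOC}, 2016.  arXiv:1511.00778.

\bibitem{HJ2025}
P.~Hrube\v{s} and P.~S. Joglekar.
On read-$k$ projections of the determinant.
In \emph{STACS}, LIPIcs 327, 53:1--53:7, 2025.

\bibitem{HY2011}
P.~Hrube\v{s} and A.~Yehudayoff.
Arithmetic complexity in ring extensions.
\emph{Theory of Computing}, 7:119--129, 2011.

\bibitem{LiuMeng2026}
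C.~Liu and B.~Meng.
When matchgate base collapse fails: A qutrit trichotomy and unbounded exact
width.
arXiv:2610.00079, 2026.

\bibitem{Lovett2011}
S.~Lovett.
Computing polynomials with few multiplications.
\emph{Theory of Computing}, 7:185--188, 2011.

\bibitem{Raz2010}
R.~Raz.
Elusive functions and lower bounds for arithmetic circuits.
\emph{Theory of Computing}, 6:135--177, 2010.

\bibitem{Valiant1979}
L.~G. Valiant.
Completeness classes in algebra.
In \emph{STOC}, 249--261, 1979.

\bibitem{Valiant2008}
L.~G. Valiant.
Holographic algorithms.
\emph{SIAM Journal on Computing}, 37:1565--1594, 2008.

\bibitem{Xia2016}
M.~Xia.
Base collapse of holographic algorithms.
In \emph{STOC}, 2016.  arXiv:1511.01230.

\end{thebibliography}

\end{document}
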